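\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\meg}{\mu\rightarrow e\gamma}
\newcommand{\Br}{{\rm Br}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cM}{{\cal M}}

\begin{document}

\begin{center}
\textbf{\large A mass-independent lower limit on $\meg$ in the Babu-Zee two-loop model of Majorana neutrino masses}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the Babu-Zee model neutrino oscillations force the decay $\meg$ to occur. The known lower limits on its rate fall with the masses of the new scalars and rely on cuts on the couplings chosen by hand. We derive a limit which has neither feature. If the electroweak vacuum is stable and the model has no Landau pole below $10^{19}$ GeV, then at leading order $\Br(\meg)>8\cdot10^{-20}$ ($10^{-18}$) for normal (inverse) hierarchy. This holds for every Yukawa texture, all scalar masses up to $10^{18}$ GeV and oscillation parameters anywhere in their $3\sigma$ ranges. At the best fit point for inverse hierarchy the limit is $9\cdot10^{-15}$, a factor 17 below the present bound. We also obtain the optimal limit for couplings of given size, a limit on the singly charged scalar mass which needs no cut on the Yukawa couplings, and a minimal width for a doubly charged scalar that can decay to two singly charged ones. All results are derived analytically.
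\end{abstract}

\section{Introduction}

Oscillation experiments now determine both neutrino mass splittings and two of the three mixing angles at the percent level \cite{nufit}. The atmospheric angle and the CP phase are less well known. Normal hierarchy is preferred, with a significance that depends on the atmospheric data included. The origin of the masses is unknown.

The seesaw mechanism \cite{seesaw} usually places this origin far beyond experimental reach. Radiative models cannot be pushed to such scales, since loop factors already suppress the masses. A very economical example is the model of Zee \cite{Zee} and Babu \cite{Babu}, in which two charged singlets, $h^+$ and $k^{++}$, generate neutrino masses at 2-loop order. The same particles mediate flavour violating decays of charged leptons. It is natural to ask how small the rates of these decays can be.

Following the analysis of Babu and Macesanu \cite{BM}, Aristizabal Sierra and Hirsch \cite{ASH} obtained a lower limit on $\Br(\meg)$ as a function of the mass $m_h$. They found $\Br(\meg)\ge10^{-13}$ for $m_h<590$ GeV (5.04 TeV) in the case of normal (inverse) hierarchy. They neglected the couplings of $k^{++}$ to electrons, took its coupling to muons to be at most one, and restricted the trilinear scalar coupling to $\mu\le(6\pi^2)^{1/4}m_h$. Nebot et al.\ \cite{Nebot} corrected several factors of two in the earlier formulas, gave estimates of the largest possible scalar masses, and scanned over all couplings. Updates appeared in \cite{HG,HGproc,SSZ}. In \cite{HG,HGproc} the cut $\mu<\kappa\min(m_h,m_k)$ is imposed, with $\kappa$ between 1 and $4\pi$. This gives the estimate $m_{h,k}\gtrsim1\,(3)\ {\rm TeV}/\sqrt\kappa$, which, as those authors show, can fail for suitable phases. Recent work addresses muon colliders \cite{muC} and flavour symmetries \cite{TV}. The running of the couplings was studied in \cite{HG,Chao} in connection with the stability of the potential. For high-scale consistency and flavour violation in the 1-loop Zee model see \cite{ZeeRG}.

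To our knowledge, no lower limit on $\Br(\meg)$ has been established which is free of both the scalar masses and hand-chosen cuts on the couplings. Here we show that (a) vacuum stability alone extends a limit of the type found in \cite{ASH} to all textures and all values of $m_k$, with an optimal coefficient. Our main result is that (b) the absence of Landau poles turns this into a limit containing no unknown parameter of the new sector. In addition, (c) measured bounds on lepton decays can replace all assumptions on the Yukawa couplings in the limit on $m_h$. With the value of $\mu$ allowed in \cite{ASH} and current data, 590 GeV becomes 760 GeV.

In section 2 we derive the inequalities we need for the mass matrix, the loop function and the scalar potential. Section 3 applies them to $\meg$. In section 4 we bound the couplings and obtain the mass-independent limit. Section 5 contains a consequence for colliders, after which we conclude. As in the papers quoted, each observable is taken at its lowest non-vanishing order. Running above the scalar masses is treated at 1-loop and running below them is neglected.

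\section{Neutrino masses at 2-loop}

We use the normalization of \cite{Nebot,HG},
\begin{equation}
{\cal L}=f_{\alpha\beta}\,\overline{\tilde L_\alpha}L_\beta\,h^+ +g_{\alpha\beta}\,\overline{e^c_{\alpha}}e_{\beta}\,k^{++}+{\rm h.c.},
\end{equation}
with $f$ antisymmetric and $g$ symmetric. With the Higgs doublet $H$ at its vacuum value, the potential of the charged scalars is
\begin{equation}\label{pot}
V=m_h^2|h|^2+m_k^2|k|^2+\lambda_h|h|^4+\lambda_k|k|^4+\lambda_{hk}|h|^2|k|^2+(\mu\,h^+h^+k^{--}+{\rm h.c.}),
\end{equation}
where $\mu>0$. The masses include the contributions of the portal terms $(\lambda_{hH}|h|^2+\lambda_{kH}|k|^2)H^\dagger H$. Three combinations of couplings will control the result:
\begin{equation}
F^2=|f_{e\mu}|^2+|f_{e\tau}|^2+|f_{\mu\tau}|^2,\qquad \sigma=\|g\|^2,\qquad \lambda=\lambda_h+\lambda_k+\lambda_{hk}.
\end{equation}
Here $\|\cdot\|$ is the largest singular value. The neutrino mass matrix is \cite{Nebot}
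\begin{equation}\label{mnu}
\cM_{\alpha\beta}=\frac{\mu\,\cI(r)}{16\pi^4m_h^2}\,f_{\alpha a}m_a\,g^*_{ab}\,m_bf_{\beta b},\qquad r=\frac{m_k^2}{m_h^2},
\end{equation}
with the Euclidean integral
\begin{equation}\label{Idef}
\cI(r)=\frac1{\pi^4}\int\frac{d^4p\,d^4p'}{p^2(p^2+1)\,p'^2(p'^2+1)\,[(p-p')^2+r]}.
\end{equation}

As is well known \cite{BM}, $f$ and $\cM$ have the null vector $v_0=(1,-\epsilon,\epsilon')^T$, where $\epsilon=f_{e\tau}/f_{\mu\tau}$ and $\epsilon'=f_{e\mu}/f_{\mu\tau}$. Let $U_{\alpha0}$ be the column of the mixing matrix belonging to the massless state. It is the first column for normal hierarchy (NH) and the third for inverse hierarchy (IH). Then
\begin{equation}\label{eps}
|\epsilon|=|U_{\mu0}/U_{e0}|,\qquad|\epsilon'|=|U_{\tau0}/U_{e0}|,\qquad|f_{\mu\tau}|^2=|U_{e0}|^2F^2 .
\end{equation}
We keep all electron couplings. Define
\begin{equation}
w_\tau=\Big(\epsilon\frac{m_e}{m_\mu},1,0\Big)^T,\qquad w_\mu=\Big(-\epsilon'\frac{m_e}{m_\tau},0,1\Big)^T,
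\end{equation}
and let $\xi$ and $\xi'$ be the moduli of their first entries. Let $W$ be the $3\times2$ matrix $(w_\tau,w_\mu)$, $\rho=m_\mu/m_\tau$ and $X_{\alpha\beta}=16\pi^4\cM_{\alpha\beta}/m_\mu^2$. The $\mu$-$\tau$ block of eq.~(\ref{mnu}) reads
\begin{equation}\label{block}
\zeta\,W^Tg^*W={\cal X}\equiv\begin{pmatrix}X_{\tau\tau}&-\rho X_{\mu\tau}\\-\rho X_{\mu\tau}&\rho^2X_{\mu\mu}\end{pmatrix},\qquad\zeta=\frac{f_{\mu\tau}^2\,\mu\,\cI(r)}{m_h^2}.
\end{equation}
A symmetric matrix with null vector $v_0$ is fixed by this block. Once $\epsilon$ and $\epsilon'$ are matched to the data, eq.~(\ref{block}) is therefore necessary and sufficient for a fit. Since $\|W\|^2=\eta\equiv1+\xi^2+\xi'^2$, every solution obeys
\begin{equation}\label{norm}
|\zeta|\sqrt\sigma\ge X\equiv\|{\cal X}\|/\eta\ge|X_{\tau\tau}|/\eta .
\end{equation}
The data give $\xi\le0.0035$, $\xi'\le2.1\cdot10^{-4}$ for NH and $\xi\le0.026$, $\xi'\le0.0015$ for IH, so $\eta<1.001$. The solution with $g_{e\alpha}=0$ has $|\zeta|\sqrt\sigma=\eta X$. No texture can improve on it by more than one per mille.

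Next we need bounds on $\cI(r)$ which hold for all $r$. We will show that
\begin{equation}\label{Ibounds}
\cI(r)\le19\,r^{-3/4},\qquad\sqrt r\,\cI(r)\le2.75,\qquad\varphi(r)\equiv\frac3{\pi^2}\sqrt{1+r}\;\cI(r)\le1 .
\end{equation}
Write $1/[p^2(p^2+1)]=1/p^2-1/(p^2+1)$ in eq.~(\ref{Idef}). At fixed $q=(p-p')^2$ this leaves four 1-loop bubbles, whose logarithms combine to give
\begin{equation}\label{Irep}
\cI(r)=\int_0^\infty\frac{q\,dq}{q+r}\int_0^1dx\,\ln\Big[1+\frac1{q\,(1+x(1-x)q)}\Big].
\end{equation}
From $\ln(1+z)\le z$ we get
\begin{equation}\label{Iup}
\cI(r)\le\int_0^1dx\int_0^\infty\frac{dq}{(q+r)(1+x(1-x)q)}=\frac1{\sqrt r}\int_0^\pi d\theta\;\psi\Big(\frac r4\sin^2\theta\Big),
\end{equation}
where $x=\sin^2(\theta/2)$ and $\psi(z)=\sqrt z\ln z/(z-1)$. Inserting $q+r\ge4\cdot3^{-3/4}q^{1/4}r^{3/4}$ in the double integral proves the first inequality, with constant $3^{3/4}\sqrt2\,\pi B(\frac14,\frac14)/4=18.8$. The function $\psi$ is at most one and decreases for $z>1$. Splitting off the range $\pi/6\le\theta\le5\pi/6$, we find for $r\ge256$
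\begin{equation}
\sqrt r\,\cI(r)\le\frac\pi3+\frac{2\pi}3\psi(16)<2.6 .
\end{equation}

For $r\le256$ we use a few exact values. The same partial fractions reduce $\cI$ to the standard 2-loop vacuum integral \cite{vac,MM}. One has $\cI(0)=\pi^2/3$, $\cI(1)=2\sqrt3\,{\rm Cl}_2(\pi/3)-\pi^2/6$ and, for $r\ge4$,
\begin{align}
\cI(r)={}&(r-1)\Big[2\ln r\ln(r-1)-\ln^2r-2{\rm Li}_2(1/r)+\frac{\pi^2}3\Big]-\frac r2\Big[\ln^2r+\frac{\pi^2}3\Big]\nonumber\\
&-\frac R2\Big[2\ln^2\omega-\ln^2r-4{\rm Li}_2(\omega)+\frac{\pi^2}3\Big],
\end{align}
with $R=\sqrt{r^2-4r}$ and $\omega=(r-R)/2r$. This gives
\begin{center}
\begin{tabular}{c|cccccc}
$r$&0&1&4&16&64&256\\\hline
$\cI(r)$&3.290&1.871&1.213&0.6642&0.3121&0.1298
\end{tabular}
\end{center}
The weight in eq.~(\ref{Irep}) is positive, so the Cauchy-Schwarz inequality gives $2\cI'^2\le\cI\,\cI''$. Thus $1/\cI$ is concave and lies above the polygon through the tabulated points. On a segment $a+br$ of the polygon, $\sqrt r\,\cI\le1/(2\sqrt{ab})$. For the five segments this is below 1.89, 2.44, 2.72, 2.75 and 2.51, which proves the second inequality. The third follows from the second if $r\ge2.4$. For $r\le2.4$, compare the polygon with the line $(3/\pi^2)(1+r/2)$. They agree at $r=0$, and at $r=2.4$ their values are 0.6698 and 0.6687. The concave polygon therefore lies above the line, and $1+r/2\ge\sqrt{1+r}$ completes the proof.

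The coupling $\mu$ is restricted by the absence of a deeper, charge breaking minimum. This type of argument goes back to \cite{FJR}, and was applied in \cite{HG} along $|H|=|h|=|k|$. We instead keep $H$ at its vacuum value and put $|k|^2=z|h|^2$. For the least favourable phase,
\begin{equation}
V/|h|^2=m_h^2+zm_k^2-2\mu\sqrt z\,|h|+(\lambda_h+z\lambda_{hk}+z^2\lambda_k)|h|^2 .
\end{equation}
The electroweak vacuum can be the global minimum only if
\begin{equation}\label{stab}
\mu^2\le(m_h^2+zm_k^2)(\lambda_h/z+\lambda_{hk}+z\lambda_k)\qquad\mbox{for all }z>0 .
\end{equation}
For vanishing portal couplings this is also sufficient. Eq.~(\ref{stab}) permits $\mu\gg m_h$ when $k^{++}$ is heavy, so stability implies neither of the cuts on $\mu$ quoted in the introduction. However, neutrino masses depend only on the product $\mu\,\cI$. Choosing $z=1$ we obtain
\begin{equation}\label{muI}
\mu\,\cI(r)\le\frac{\pi^2}3\,\varphi(r)\sqrt\lambda\;m_h\le\frac{\pi^2}3\sqrt\lambda\;m_h
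\end{equation}
for every value of $m_k$.

Finally, we need bounds on the neutrino parameters for arbitrary Majorana phase. For NH the triangle inequality gives
\begin{align}
|\epsilon|&\ge(\tan\theta_{12}\,c_{23}-s_{23}s_{13})/c_{13},\nonumber\\
|\cM_{\tau\tau}|&\ge m_3|U_{\tau3}|^2-m_2|U_{\tau2}|^2,\label{NH}\\
|\cM_{\tau\tau}\cM_{\mu\tau}|&\ge m_3|U_{\tau3}|\big(m_3|U_{\tau3}^2U_{\mu3}|-m_2|U_{\tau2}|Z\big)-m_2^2|U_{\tau2}^3U_{\mu2}|,\nonumber
\end{align}
where $Z=|U_{\tau3}U_{\mu2}+U_{\mu3}U_{\tau2}|\le c_{12}|\cos2\theta_{23}|+s_{12}s_{13}$. For IH one has $|\epsilon|=s_{23}\cot\theta_{13}$ and
\begin{equation}
d\equiv|U_{\tau2}|^2-|U_{\tau1}|^2=\cos2\theta_{12}(s_{23}^2-c_{23}^2s_{13}^2)+\sin2\theta_{12}\sin2\theta_{23}\,s_{13}\cos\delta .
\end{equation}
The data give $d>0$, and hence $|U_{\tau2}|^2\ge s_{23}^2/2$. Unitarity implies $|U_{\mu2}U_{\tau2}|\ge|U_{\mu3}U_{\tau3}|-|U_{\mu1}U_{\tau1}|$ and $2|U_{\mu1}U_{\tau1}|\le1-|U_{e1}|^2$. Therefore
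\begin{equation}\label{IH}
|\cM_{\tau\tau}|\ge m_1d+(m_2-m_1)\frac{s_{23}^2}2,\qquad|\cM_{\mu\tau}|\ge m_1\big(|U_{\mu3}U_{\tau3}|+|U_{e1}|^2-1\big).
\end{equation}

We take the oscillation parameters from NuFit 7.0 \cite{nufit}, see table~\ref{tab}. Over the $3\sigma$ ranges for NH, $m_3\ge49.68$ meV, $m_2\le8.76$ meV, $|U_{\tau3}|^2\ge0.4089$, $|U_{\tau3}^2U_{\mu3}|\ge0.3079$, $|U_{\tau2}|\le0.6972$, $|U_{\mu2}U_{\tau2}|\le0.360$ and $Z\le0.225$. For IH, $m_1\ge48.84$ meV, $m_2-m_1\ge0.71$ meV, $d\ge0.02734$ and $|\cM_{\mu\tau}|\ge7.0$ meV. This yields the second block of the table. An entry of 1 meV in $\cM$ corresponds to $1.396\cdot10^{-4}$ TeV$^{-1}$ in $X_{\alpha\beta}$.

\begin{table}[t]
\centering\footnotesize
\begin{tabular}{l|cc|cc}
&NH, $3\sigma$&NH, best fit&IH, $3\sigma$&IH, best fit\\\hline
$s_{12}^2$&0.2875--0.3212&0.3039&0.2872--0.3208&0.3034\\
$s_{23}^2$&0.441--0.581&0.480&0.443--0.587&0.553\\
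$100\,s_{13}^2$&2.069--2.400&2.240&2.086--2.405&2.245\\
$\delta$&any&$207^\circ$&$209^\circ$--$346^\circ$&$287^\circ$\\
$\Delta m^2_{21}$ [meV$^2$]&72.41--76.62&74.51&72.29--76.53&74.38\\
$|\Delta m^2_{3\ell}|$ [meV$^2$]&2469--2563&2514&2462--2574&2526\\\hline
$|\epsilon|\ge$&0.296&0.391&4.23&4.90\\
$|U_{e0}|^2\le$&0.698&0.681&0.0241&0.0225\\
$|\cM_{\tau\tau}|$ [meV] $\ge$&16.0&23.1&1.49&12.7\\
$|\cM_{\tau\tau}\cM_{\mu\tau}|$ [meV$^2$] $\ge$&428&598&10.4&105\\\hline
$B_1\ge$&$1.43\cdot10^{-14}$&$5.22\cdot10^{-14}$&$2.54\cdot10^{-14}$&$2.48\cdot10^{-12}$\\
$M_0$ [TeV] $\le$&1030&695&382&41.8\\
$B_0\ge$&$1.35\cdot10^{-20}$&$1.08\cdot10^{-19}$&$1.74\cdot10^{-19}$&$1.41\cdot10^{-15}$\\
$B_2\ge$&$2.58\cdot10^{-13}$&$6.30\cdot10^{-13}$&$1.10\cdot10^{-12}$&$1.49\cdot10^{-11}$\\\hline
$\sqrt\kappa\,m_h$ [TeV] $\ge$&1.14&1.43&1.64&3.15\\
$\Br(\meg)\ge$&$8.6\cdot10^{-20}$&$6.9\cdot10^{-19}$&$1.1\cdot10^{-18}$&$9.0\cdot10^{-15}$
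\end{tabular}
\caption{From top to bottom: input from \cite{nufit} (variant ATM-IC23); bounds on neutrino parameters; the coefficients defined in section 3; the limits from eqs.~(\ref{lim2}) and (\ref{main}). All entries hold for any Majorana phase. In the $3\sigma$ columns the parameters vary independently. In the best fit columns $|\epsilon|$ and $Z$ are evaluated exactly.}
\label{tab}
\end{table}

\section{Flavour violating charged lepton decays}

The two scalars couple to leptons of opposite chirality, so their contributions to $\meg$ add incoherently \cite{ASH,Nebot}:
\begin{equation}\label{meg}
\Br(\meg)=C\Big[\frac{|\epsilon|^2|f_{\mu\tau}|^4}{m_h^4}+16\frac{|(g^\dagger g)_{e\mu}|^2}{m_k^4}\Big]\ge\frac{C\,|\epsilon\,\zeta|^2}{\mu^2\,\cI(r)^2},
\end{equation}
with $C=\alpha/(48\pi G_F^2)=3.557\cdot10^{-7}$ TeV$^4$. The present bound is $\Br(\meg)<1.5\cdot10^{-13}$ \cite{MEG}. By eq.~(\ref{norm}), every point which fits the neutrino data satisfies
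\begin{equation}\label{master}
\Br(\meg)\ge\frac{C|\epsilon|^2X^2}{\sigma\,\mu^2\,\cI(r)^2}.
\end{equation}
If the vacuum is stable, eq.~(\ref{muI}) gives
\begin{equation}\label{lim1}
\Br(\meg)\ge\frac{B_1}{\varphi^2\sigma\lambda}\Big(\frac{\rm TeV}{m_h}\Big)^2,\qquad B_1=\frac{9\,C|\epsilon|^2X^2}{\pi^4\ {\rm TeV}^2}.
\end{equation}
Eqs.~(\ref{eps}), (\ref{norm}) and (\ref{muI}) also bound $m_h$ from above,
\begin{equation}\label{mmax}
m_h\le M_0\,\varphi\,F^2\sqrt{\sigma\lambda},\qquad M_0=\frac{\pi^2|U_{e0}|^2}{3X}.
\end{equation}
This is a strict counterpart of the estimates of the largest scalar masses in \cite{Nebot}. Eliminating $m_h$, we arrive at
\begin{equation}\label{floor}
\Br(\meg)\ge\frac{B_0}{(\varphi^2\sigma\lambda F^2)^2}\ge\frac{B_0}{(\sigma\lambda F^2)^2},\qquad B_0=\frac{81\,C|\epsilon|^2X^4}{\pi^8|U_{e0}|^4}.
\end{equation}

The coefficients $B_1$ and $B_0$ are the best that neutrino data and stability allow. To see this, fix $F$, $\sigma$ and $\lambda$. Take $g_{e\alpha}=0$, $\lambda_h=\lambda_k\ge0$, no portal couplings and $\mu=\sqrt\lambda\,m_h$. Then eq.~(\ref{stab}) holds for all $z$, the $k^{++}$ term in eq.~(\ref{meg}) vanishes, and eq.~(\ref{block}) can be solved for $g$ and $m_h$ at any $r$. The resulting rate exceeds eq.~(\ref{lim1}), taken with $\varphi=1$, by the factor $[\eta\,\cI(0)/\cI(r)]^2$. It exceeds the last expression in eq.~(\ref{floor}) by the square of this factor. For $r\rightarrow0$ both limits are reached to better than $0.5\%$.

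For scalars near the TeV scale, experiment itself restricts $g$. The use of $\tau\rightarrow3\mu$ for this purpose is standard when $g_{e\alpha}$ is neglected \cite{BM,ASH}. In general one must exclude that the electron couplings take over the role of $g_{\mu\mu}$ or $g_{\mu\tau}$. Let $G_{ab}=|g_{ab}|/m_k$, with masses in TeV. Multiplying the two entries in the first row of eq.~(\ref{block}) gives
\begin{align}
\frac{\rho\,|X_{\tau\tau}X_{\mu\tau}|}{|\zeta|^2m_k^2}\le T\equiv{}&(G_{\mu\mu}+2\xi G_{e\mu}+\xi^2G_{ee})\nonumber\\
&\times(G_{\mu\tau}+\xi G_{e\tau}+\xi'G_{e\mu}+\xi\xi'G_{ee}).\label{T}
\end{align}
Each term of $T$ is bounded by a measurement. We have \cite{Nebot}
\begin{equation}
\frac{\Gamma(l_a^-\rightarrow l_b^+l_c^-l_d^-)}{\Gamma(l_a\rightarrow l_b\nu\bar\nu)}=\frac{G_{ab}^2G_{cd}^2}{2(1+\delta_{cd})G_F^2},\qquad\delta a_l\le-\frac{m_l^2}{6\pi^2}\frac{(g^\dagger g)_{ll}}{m_k^2}.
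\end{equation}
The bound $\Br(\tau\rightarrow3\mu)<1.9\cdot10^{-8}$ \cite{tau} implies $G_{\mu\mu}G_{\mu\tau}<7.72\cdot10^{-3}$. The other five products of $G_{\mu\tau}$ or $G_{e\tau}$ with $G_{\mu\mu}$, $G_{e\mu}$ or $G_{ee}$ are below $10^{-2}$. The decay $\mu\rightarrow3e$ and muonium conversion give $G_{ee}G_{e\mu}<2.4\cdot10^{-5}$ and $G_{ee}G_{\mu\mu}<0.2$, see table I of \cite{HG}. For the magnetic moments we require only $\delta a_\mu>-10^{-9}$, compared with the measured $(0.38\pm0.63)\cdot10^{-9}$ \cite{gm2}, and $\delta a_e>-10^{-11}$. This gives $G_{e\mu}^2<5.4$ and $G_{ee}^2<2300$.

The remaining product, $p=G_{\mu\mu}G_{e\mu}$, enters no tree-level decay. In $\meg$ it can cancel against $G_{e\tau}G_{\mu\tau}$. However, eq.~(\ref{meg}) gives $|(g^\dagger g)_{e\mu}|/m_k^2<1.7\cdot10^{-4}$, so that $p\le D+G_{e\tau}G_{\mu\tau}$ with $D=2\cdot10^{-4}$. Multiplying by $p$ and regrouping,
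\begin{equation}
p^2\le Dp+(G_{\mu\mu}G_{\mu\tau})(G_{e\mu}G_{e\tau}).
\end{equation}
Both brackets were bounded above, and $p<10^{-2}$ follows. Expanding eq.~(\ref{T}),
\begin{align}
T\le{}&G_{\mu\mu}G_{\mu\tau}+10^{-2}\big[(1+\xi)^3-1\big]+\xi'p+\xi\xi'(G_{\mu\mu}G_{ee}+2G_{e\mu}^2)\nonumber\\
&+3\xi^2\xi'G_{ee}G_{e\mu}+\xi^3\xi'G_{ee}^2 ,
\end{align}
which is less than $T_{\max}=7.9\cdot10^{-3}$ for NH and $9.2\cdot10^{-3}$ for IH. Now write $\mu=\kappa m_h$. Eqs.~(\ref{meg}), (\ref{T}) and (\ref{Ibounds}) give
\begin{equation}\label{lim2}
\Br(\meg)\ge\frac{C|\epsilon|^2\rho\,|X_{\tau\tau}X_{\mu\tau}|}{T_{\max}\,\mu^2m_k^2\,\cI(r)^2}\ge\frac{B_2}{\kappa^2}\Big(\frac{\rm TeV}{m_h}\Big)^4,
\end{equation}
where $B_2=C|\epsilon|^2\rho|X_{\tau\tau}X_{\mu\tau}|/(2.75^2\,T_{\max})$ in TeV units. We have assumed nothing about $m_k$, the texture or the size of the Yukawa couplings.

The resulting limits on $m_h$ are listed in table~\ref{tab}. For $\kappa\le(6\pi^2)^{1/4}$, a rate above $10^{-13}$ is guaranteed if $m_h<760$ GeV for NH and $m_h<1.09$ TeV for IH. For NH the numerical gain over \cite{ASH,HGproc} comes from newer data. What is new is that the limit holds on the whole parameter space and is nearly optimal. Indeed, take $s_{12}^2$ and $m_3$ minimal, $s_{23}^2$, $s_{13}^2$ and $m_2$ maximal, $\delta=\pi$, and the Majorana phase which minimizes $|\cM_{\tau\tau}|$. Then $|\cM_{\tau\tau}|=17.3$ meV and $|\cM_{\mu\tau}|=27.1$ meV. The solution of eq.~(\ref{block}) with $g_{e\alpha}=0$, $\mu=m_h=1.21$ TeV, $m_k=4m_h$ and $|g_{\mu\mu}|=1.39$ has $|g_{\mu\tau}|\simeq0.13$, $|f_{\mu\tau}|\simeq0.056$ and $\Br(\meg)=1.46\cdot10^{-13}$. It satisfies all the constraints above, with $m_h$ only $6\%$ higher than our limit.

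For IH our number is smaller than the 5.04 TeV of \cite{ASH}. That value does not hold for all phases, because of the cancellation in $\cM_{\tau\tau}$ discussed in \cite{HG,HGproc}. Even at the best fit point $|\cM_{\tau\tau}|$ can be as small as 12.9 meV. The choice $g_{e\alpha}=0$, $g_{\mu\mu}=1$, $m_h=m_k=4$ TeV and $\kappa=(6\pi^2)^{1/4}$ is then allowed and gives $\Br(\meg)=6.4\cdot10^{-14}$.

\section{A limit independent of the scalar masses}

It remains to bound the product $\sigma\lambda F^2$ in eq.~(\ref{floor}). Let $M=\max(m_h,m_k)\ge m_Z$ and $t=\ln(Q/M)/16\pi^2$, with $Q$ the renormalization scale. We assume that the couplings stay finite up to a scale $\Lambda\le10^{19}$ GeV, i.e.\ for $0\le t\le t_\Lambda$. We will not need to solve the coupled equations.

Define $S={\rm Tr}\,g^\dagger g$ and $P={\rm Tr}\,(g^\dagger g)^2$, and let $g_Y$ and $g_2$ be the electroweak gauge couplings. In Landau gauge the anomalous dimensions of the singlets are
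\begin{equation}
\gamma_h=8F^2-3g_Y^2,\qquad\gamma_k=2S-12g_Y^2 .
\end{equation}
The general 1-loop formulas \cite{MV} give, with a dot for $d/dt$,
\begin{align}
\dot f&=4ff^\dagger f+\big(8F^2-\tfrac32g_Y^2-\tfrac92g_2^2\big)f+\Delta_L^Tf+f\Delta_L,\nonumber\\
\dot g&=4gg^\dagger g+\big(2S-6g_Y^2\big)g+\Delta_R^Tg+g\Delta_R .\label{rgey}
\end{align}
The matrices $\Delta_{L,R}$ are the contributions of the charged lepton Yukawa couplings to the lepton anomalous dimensions. We only use that they are positive semi-definite. The quartic couplings obey
\begin{align}
\dot\lambda_h&=20\lambda_h^2+\lambda_{hk}^2+2\lambda_{hH}^2+4\gamma_h\lambda_h+6g_Y^4-64F^4,\nonumber\\
\dot\lambda_k&=20\lambda_k^2+\lambda_{hk}^2+2\lambda_{kH}^2+4\gamma_k\lambda_k+96g_Y^4-16P,\label{rgel}\\
\dot\lambda_{hk}&=4\lambda_{hk}^2+8\lambda_{hk}(\lambda_h+\lambda_k)+4\lambda_{hH}\lambda_{kH}+2(\gamma_h+\gamma_k)\lambda_{hk}+48g_Y^4 .\nonumber
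\end{align}
The terms without $\gamma_{h,k}$ are half the supertrace of the fourth power of the field-dependent mass matrix. Besides the scalars, this contains a vector of squared mass $2g_Y^2(|h|^2+4|k|^2)$, two Dirac fermions of squared mass $4F^2|h|^2$, and Majorana fermions with mass matrix $2gk$.

For the gauge couplings we start from $g_Y^2=0.128$ and $g_2^2=0.425$ at $m_Z$. We use $dg_2^2/dt=-\frac{19}3g_2^4$ and $dg_Y^2/dt\le17g_Y^4$, where equality holds above both thresholds. This gives $g_Y^2<0.28$ up to $10^{19}$ GeV. The corresponding upper bound on $3g_Y^2+9g_2^2$ is convex in $\ln Q$, and equals 4.21 and 3.13 at the two ends. On the whole range, therefore,
\begin{equation}\label{gauge}
3g_Y^2+9g_2^2\le c,\qquad15g_Y^2\le c,\qquad c\equiv4.25 .
\end{equation}

We compare all couplings with the single function
\begin{equation}\label{u}
u(t)=\frac c{1-e^{-c\,(t_\Lambda-t)}},\qquad\dot u=u^2-cu ,
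\end{equation}
which diverges at $t_\Lambda$. Using $ff^\dagger f=F^2f$, $S\ge\sigma$ and $P\ge S^2/3$, eqs.~(\ref{rgey}) and (\ref{gauge}) imply
\begin{equation}
\frac{dF^2}{dt}\ge24F^4-cF^2,\qquad\dot\sigma\ge12\sigma^2-c\,\sigma,\qquad\dot S\ge\frac{20}3S^2-cS .
\end{equation}
At a crossing of singular values $\dot\sigma$ is the derivative from the right. If one of $24F^2$, $12\sigma$ or $20S/3$ reached $u$, it could not fall below $u$ again and would diverge by $t_\Lambda$. Thus, for all $t<t_\Lambda$,
\begin{equation}\label{yukb}
F^2\le\frac u{24},\qquad\sigma\le\frac u{12},\qquad S\le\frac{3u}{20}.
\end{equation}

The quartic couplings need more care. The mixed ones can have either sign, and the fermion loops slow down their growth. However, in the sum selected by the stability condition, all other quartic couplings can be collected into squares. Adding eqs.~(\ref{rgel}) gives the identity
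\begin{align}
\dot\lambda={}&\frac{11}2\lambda^2+2(\gamma_h+\gamma_k)\lambda-\frac{(\gamma_h-\gamma_k)^2}{10}+150g_Y^4-64F^4-16P\nonumber\\
&+\frac12(3\lambda_h+3\lambda_k-\lambda_{hk})^2+2(\lambda_{hH}+\lambda_{kH})^2+10\Big(\lambda_h-\lambda_k+\frac{\gamma_h-\gamma_k}{10}\Big)^2 .\label{sq}
\end{align}
The second line is non-negative and can be dropped. Suppose now that $\lambda=u/4$ at some $t$. Then $2(\gamma_h+\gamma_k)\lambda=(4F^2+S-\frac{15}2g_Y^2)u$, and eq.~(\ref{yukb}) gives
\begin{align}
4F^2u-64F^4&\ge32F^4,\nonumber\\
Su-16P&\ge S(u-16\sigma)\ge-Su/3\ge-u^2/20,\\
(\gamma_h-\gamma_k)^2&\le(8F^2+9g_Y^2)^2+4S^2\le128F^4+162g_Y^4+0.09u^2 .\nonumber
\end{align}
The net coefficient of $F^4$ is positive. With $c\ge15g_Y^2$ we obtain
\begin{equation}
\dot\lambda-\frac{\dot u}4\ge0.03475\,u^2-3.75\,u\,g_Y^2+133.8\,g_Y^4>0 ,
\end{equation}
since $3.75^2<4\cdot0.03475\cdot133.8$. Hence $\lambda$ cannot cross $u/4$ from above, and $\lambda(0)\ge u(0)/4$ would lead to a divergence. From here on $u$ stands for $u(0)$. We have shown that at the scale $M$
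\begin{equation}\label{prod}
\lambda\le\frac u4,\qquad\sigma\lambda F^2\le\frac{u^3}{1152}.
\end{equation}
Eq.~(\ref{floor}) then becomes
\begin{equation}\label{floorL}
\Br(\meg)\ge B_0\Big(\frac{1152}{\varphi^2u^3}\Big)^2\ge B_0\,\frac{1152^2}{c^6}\Big[1-\Big(\frac M\Lambda\Big)^{c/16\pi^2}\Big]^6 .
\end{equation}
The scalar masses now enter only through the range of validity of the model.

For $\Lambda=10^{19}$ GeV this last dependence can be removed as well. We claim that $\varphi^2u^3\le7.69^3\simeq455$ for every $M\le10^{18}$ GeV. The value of $u$ increases with $M$:
\begin{center}
\begin{tabular}{c|ccccc}
$M$ [GeV]&$10^6$&$10^7$&$10^8$&$10^{12}$&$10^{18}$\\\hline
$u\le$&7.69&8.11&8.61&12.1&71
\end{tabular}
\end{center}
For $M\le10^6$ GeV the claim follows from $\varphi\le1$. For larger $M$ we use eq.~(\ref{mmax}) with $M_0\le1030$ TeV. Together with eqs.~(\ref{yukb}) and (\ref{prod}) it gives
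\begin{equation}\label{mh}
m_h\le6.2\,\varphi\,u^2\ {\rm TeV}.
\end{equation}
In each of the four remaining intervals this is less than $M$. Thus $M=m_k$, and $r$ is bounded from below.

In the first two intervals $r\ge6$ and $r\ge470$, respectively. Eq.~(\ref{Ibounds}) gives $\varphi^2\le0.70\,(1+1/r)$, so that $\varphi^2u^3$ is below 436 and 448. For $M>10^8$ GeV we have $r>10$, and the first inequality in eq.~(\ref{Ibounds}) gives $\varphi\le6.1\,r^{-1/4}$. With $M=\sqrt r\,m_h$ and eq.~(\ref{mh}) it follows that $\varphi\le231\,u^2\,{\rm TeV}/M$. Therefore $\varphi^2u^3\le5.4\cdot10^4\,u^7({\rm TeV}/M)^2$, which is below 210 in the third interval and below 1 in the fourth. This proves the claim.

We conclude that every version of the model which fits the neutrino data, has a stable vacuum, and has no Landau pole up to $10^{19}$ GeV, with scalars lighter than $10^{18}$ GeV, satisfies
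\begin{equation}\label{main}
\Br(\meg)\ge6.4\,B_0\ge\begin{cases}8.6\cdot10^{-20}&\mbox{NH, }3\sigma\mbox{ ranges},\\6.9\cdot10^{-19}&\mbox{NH, best fit},\\1.1\cdot10^{-18}&\mbox{IH, }3\sigma\mbox{ ranges},\\9.0\cdot10^{-15}&\mbox{IH, best fit}.\end{cases}
\end{equation}
We do not claim that the factor 6.4 is optimal. The large spread for IH arises because $B_0\propto X^4$, and $\cM_{\tau\tau}$ nearly cancels for $\delta$ close to $\pi$ and small $\theta_{23}$. Better measurements of these two parameters will narrow it through eq.~(\ref{IH}).

\section{Accelerator tests of the model}

If $m_k>2m_h$, the decay $k^{++}\rightarrow h^+h^+$ measures $\mu$, as noted in \cite{ASH}. Our inequalities then relate observables only, and neither stability nor the absence of Landau poles is needed. The widths into all lepton pairs and into scalars are \cite{HG}
\begin{equation}
\Gamma_{ll}=\frac{S\,m_k}{8\pi},\qquad\Gamma_{hh}=\frac{\mu^2\beta}{8\pi m_k},\qquad\beta=\sqrt{1-4/r}.
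\end{equation}
Since $S\ge\sigma$, eq.~(\ref{master}) implies
\begin{equation}
\Gamma_{ll}\,\Gamma_{hh}\,\Br(\meg)\ge\frac{C|\epsilon|^2X^2\beta}{64\pi^2\,\cI(r)^2}.
\end{equation}
Above threshold $\cI(r)\le\cI(4)=1.213$, and the total width obeys $\Gamma_k\ge2\sqrt{\Gamma_{ll}\Gamma_{hh}}$. The first inequality in eq.~(\ref{lim2}) bounds $\Gamma_{hh}$ separately. With the present bound on $\meg$ we find, for either hierarchy and over the $3\sigma$ ranges,
\begin{equation}
\Gamma_k\ge66\sqrt\beta\ {\rm GeV},\qquad\Gamma_{hh}\ge350\,\beta\Big(\frac{\rm TeV}{m_k}\Big)^3\ {\rm GeV}.
\end{equation}
A doubly charged scalar near 1 TeV which lies well above the $h^+h^+$ threshold must therefore be a broad resonance. A width below these values would exclude the model as the sole source of neutrino masses, whatever the flavour structure of its couplings.

\section{Conclusion}

We have asked how small $\Br(\meg)$ can be in the Babu-Zee model. For a stable vacuum the answer is controlled by one product of couplings, and eq.~(\ref{floor}) gives it with the optimal coefficient. The renormalization group bounds the same product. A model which remains valid up to the Planck scale therefore has a minimal rate, eq.~(\ref{main}), which is fixed by oscillation data alone. The statement holds at leading order and for an absolutely stable vacuum. We have not treated metastable vacua.

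For normal hierarchy this minimal rate lies far below planned sensitivities. The practical constraint is then $m_h>1.14\ {\rm TeV}/\sqrt\kappa$, which holds for all Yukawa couplings and is within about $6\%$ of an allowed point. For inverse hierarchy, if $\delta$ and $\theta_{23}$ are confirmed near their best fit values, the minimal rate is about $10^{-14}$. A search about twenty times more sensitive than the present one would then test the Planck-scale model completely, however heavy its scalars are.

\end{document}
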